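\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{Im}}
\newcommand\diag{\operatorname{diag}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\Cc{{\mathcal C}_c^{\infty}}
\newcommand\loc{{\mathrm{loc}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[An elementary continuation of the resolvent]
{An elementary continuation of the resolvent of the Laplacian on $\SL(3)/\SO(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

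\begin{abstract}
We give a short, self-contained proof of the theorem of Mazzeo and Vasy that
the resolvent of the Laplacian on $\SL(3)/\SO(3)$ continues across the
spectrum. The proof also shows that there are no poles in their region. It
rests on one identity, an instance of the fundamental theorem of calculus,
which reduces the problem to the hyperbolic plane. No parametrix, complex
scaling, $c$-function or Plancherel theorem for symmetric spaces is used.
\end{abstract}

\maketitle

\section{Introduction}
One of the first questions of scattering theory on a noncompact manifold is
whether the resolvent of the Laplacian can be continued through the continuous
spectrum. On symmetric spaces of higher rank it is complicated by the walls of
the Weyl chambers, which run out to infinity. Mazzeo and Vasy \cite{MV}
answered it for $\SL(3,\RR)/\SO(3)$ by treating the walls as the collision
planes of a three-body problem. In this paper we derive their theorem from a
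computation with the trace of a $3$-by-$3$ matrix and of its inverse.

Let $M$ be the space of positive definite real $3$-by-$3$ matrices $A$ with
$\det A=1$. The group $\SL(3,\RR)$ acts transitively by
$\gamma\cdot A=\gamma A\gamma^t$, and the stabilizer of $o=I$ is $K_o=\SO(3)$.
The Killing metric is $g=\frac32\tr\bigl((A^{-1}dA)^2\bigr)$. We write $d$ for
its distance function and $\Delta$ for its nonnegative Laplacian, whose
spectrum begins at $\lambda_0=\frac13$. The resolvent is
$R(\lambda)=(\Delta-\lambda)^{-1}$. Since its kernel is symmetric, the Green
function $G_o(\lambda)=R(\lambda)\delta_o$ is the distribution
$f\mapsto(R(\lambda)f)(o)$. In the variable
$z=\sqrt{3(\lambda-\lambda_0)}$, the set $\CC\setminus[\lambda_0,\infty)$
becomes the half-plane $\im z<0$, and the Riemann surface of \cite{MV} becomes
\[
S=\{z\ne0:\ -\tfrac{3\pi}2<\arg z<\tfrac\pi2\}=\CC\setminus i[0,\infty).
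\]

\begin{thm}\label{thm:main}
Each of the following extends holomorphically from $\im z<0$ to $S$:
\begin{enumerate}
\item the Green function $G_o(\lambda)$, as a distribution on $M$;
\item the resolvent, as an operator $R(\lambda):L^2_c(M)\to H^2_\loc(M)$;
\item the resolvent, as a bounded operator
$R(\lambda):wL^2(M)\to w^{-1}L^2(M)$, where $w>0$ is any smooth $K_o$-invariant
function which is $O(e^{-Cd(o,\cdot)})$ for every $C$.
\end{enumerate}
The continued operators commute with $K_o$, so they also act between the
subspaces of $K_o$-invariant functions.
\end{thm}

This contains \cite[Theorem 1.1]{MV}, which gives a meromorphic continuation to
$S$ of the Green function, and of the resolvent on $K_o$-invariant functions
with poles of finite rank. In (iii) one may take
$w=e^{-\epsilon d(o,\cdot)^2}$, which accommodates the Gaussian analytic
vectors constructed there. The absence of poles, left open in \cite{MV}, was
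first proved by Strohmaier \cite{St}.

There are two established routes to this result. That of \cite{MV}, extended to
all ranks in \cite{MV2}, combines complex scaling with the parametrix
construction of \cite{MV3} and Fredholm theory. The shorter one is
Strohmaier's, which also works in all ranks. Hilgert, Pasquale and Przebinda
\cite{HPP} follow it on $M$, and go on to find the resonances beyond $S$. It
starts from the Plancherel theorem of Harish-Chandra and Helgason and from the
Gindikin--Karpelevich formula for the $c$-function. These show that the spectral
density of $\Delta$ is analytic, after which one moves a contour. The difficulty
is thus carried by the quoted theorems. Even the streamlined proof of the
Plancherel theorem \cite{Ro} requires the series expansion of the spherical
functions, estimates for its coefficients and for the $c$-function, and a
Paley--Wiener argument; see \cite[Chapter IV]{He}.

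We keep Strohmaier's final step, namely polar coordinates and a change of
contour, and replace all of this theory by Lemma~\ref{lem:key}, whose proof
is the chain rule and one integration. The idea of recovering a function at the
identity by differentiating its integrals over orbits is due to Gelfand--Graev
and Harish-Chandra \cite{HC}, and the lemma is an identity of that kind. It is
also close to Aomoto's explicit inversion of the Abel transform on
$\SL(3,\RR)$ \cite{Ao}; see also \cite{Be}. The inversion formula it yields is
equivalent to Harish-Chandra's (see \S 5). Our contribution is the direct
derivation, and with it a proof of Theorem~\ref{thm:main} which quotes only
general analysis: Fourier inversion, the spectral theorem, interior elliptic
regularity and finite propagation speed.

The mechanism can already be seen on the hyperbolic plane. The following
argument is classical, cf.\ \cite{Se}, but we give it in full since its
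conclusion is used later. Realize $\HH^2$ as the positive definite $2$-by-$2$
matrices of determinant $1$, with origin $o'=I$, and write these as
\[
B=\begin{pmatrix}1&x\\0&1\end{pmatrix}
\begin{pmatrix}e^r&0\\0&e^{-r}\end{pmatrix}
\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad (r,x)\in\RR^2.
\]
The metric is
$g_{\HH^2}=\frac12\tr\bigl((B^{-1}dB)^2\bigr)=dr^2+e^{-2r}dx^2$, with area
$d\mu=e^{-r}dr\,dx$. Let $u\in\Cc(\HH^2)$ be $\SO(2)$-invariant, and put
$\hat u(\xi)=\int u\,e^{(1/2-i\xi)r}\,d\mu$.

In the global coordinates $a=2\sinh(r/2)$, $b=e^{-r/2}x$ we have
$\tr B=2+a^2+b^2$, so $u$ depends only on $\varrho=(a^2+b^2)^{1/2}$. Hence
$h(r)=\int u\,db$ is an even function in $\Cc(\RR)$, and $\hat u$ is its Fourier
transform. Since $a^{-1}\partial_au=\varrho^{-1}\partial_\varrho u$, integration
in polar coordinates gives
\[
-2\pi u(o')=\iint\frac{\partial_au}{a}\,da\,db
=\int_\RR\frac{h'(r)}{2\sinh(r/2)}\,dr.
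\]
Insert $h'(r)=-\frac1{2\pi}\int\hat u(\xi)\,\xi\sin(r\xi)\,d\xi$. The double
integral converges absolutely, and
\[
\int_\RR\frac{\sin(r\xi)}{2\sinh(r/2)}\,dr
=\sum_{n\ge0}\frac{2\xi}{\xi^2+(n+\frac12)^2}=\pi\tanh(\pi\xi).
\]
We obtain the Mehler--Fock formula
\begin{equation}\label{eq:H2}
u(o')=\frac1{4\pi}\int_\RR\hat u(\xi)\,\xi\tanh(\pi\xi)\,d\xi.
\end{equation}
The poles of $\tanh(\pi\xi)$ are all imaginary, and this accounts for the
critical angle $\pi/2$. We shall see that passing from $\RR\times\HH^2$ to $M$
merely multiplies the density in \eqref{eq:H2} by a polynomial.

The paper is organized as follows. In \S 2 we introduce coordinates and plane
waves on $M$. In \S 3 we prove Theorem~\ref{thm:main}, granting the analogue of
\eqref{eq:H2} on $M$, which is then established in \S 4. We close with a few
remarks in \S 5.

\section{The horospherical structure of $M$}
It is convenient to use the metric $g/3$, whose Laplacian is $3\Delta$, and to
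set
\[
L=3\Delta-1,\qquad\text{so that}\qquad R(\lambda)=3(L-z^2)^{-1}.
\]
Completing the square, we write each $A\in M$ uniquely as $A=nDn^t$, with
\begin{equation}\label{eq:coords}
n=\begin{pmatrix}I&v\\0&1\end{pmatrix},\qquad
D=\begin{pmatrix}e^sB&0\\0&e^{-2s}\end{pmatrix},\qquad
(s,B,v)\in\RR\times\HH^2\times\RR^2.
\end{equation}
These are global coordinates. With $\nu=n^{-1}dn$ we have
$dA=n(dD+\nu D+D\nu^t)n^t$, and therefore
\begin{equation}\label{eq:metric}
g/3=3\,ds^2+g_{\HH^2}+e^{-3s}\,dv^tB^{-1}dv.
\end{equation}
Thus $dV=e^{-3s}\,ds\,d\mu\,dv$ is a constant multiple of the Riemannian
measure. We use it in all integrals over $M$.

Let $r$ be the coordinate of $B$ from \S 1. By \eqref{eq:metric}, on functions
of $s$ and $r$ alone,
\[
3\Delta=-\tfrac13(\partial_s^2-3\partial_s)-(\partial_r^2-\partial_r).
\]
Hence the plane waves $e_{\eta,\xi}=e^{(3/2-i\eta)s+(1/2-i\xi)r}$, with
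$\eta,\xi\in\CC$, satisfy
\begin{equation}\label{eq:waves}
Le_{\eta,\xi}=(\tfrac13\eta^2+\xi^2)\,e_{\eta,\xi}.
\end{equation}
In particular $e_{0,0}$ is a positive solution of $Lu=0$. This confirms that
$L\geq0$, because
$\langle Lf,f\rangle=\int e_{0,0}^2\,|d(f/e_{0,0})|_{g/3}^2\,dV$ for
$f\in\Cc(M)$.

For $f\in\Cc(M)$, define the horospherical transform
$Pf\in\Cc(\RR\times\HH^2)$ by
\[
Pf(s,B)=e^{-3s/2}\int_{\RR^2}f(s,B,v)\,dv,
\]
and put
\begin{equation}\label{eq:hat}
\hat f(\eta,\xi)=\int_Mf\,e_{\eta,\xi}\,dV
=\int_{\RR\times\HH^2}Pf\;e^{-i\eta s+(1/2-i\xi)r}\,ds\,d\mu.
\end{equation}
This is the Euclidean Fourier transform of $e^{-r/2}\int Pf\,dx\in\Cc(\RR^2)$,
so it decreases rapidly on $\RR^2$.

\section{Contour deformation}
Proposition~\ref{prop:inversion} below states that, for $K_o$-invariant
$f\in\Cc(M)$,
\begin{equation}\label{eq:inversion}
f(o)=\frac1{16\pi^3}\iint_{\RR^2}\hat f(\eta,\xi)\,
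(\eta^2-\xi^2)\,\xi\tanh(\pi\xi)\,d\eta\,d\xi.
\end{equation}
We assume this for now and deduce the theorem.

In the polar coordinates $\eta=\sqrt3\,\tau\sin\omega$, $\xi=\tau\cos\omega$,
the eigenvalue in \eqref{eq:waves} is $\tau^2$, and
$(\eta^2-\xi^2)\xi\,d\eta\,d\xi=-\sqrt3\,\tau^4\cos(3\omega)\,d\tau\,d\omega$.
Accordingly, with $dk$ the Haar probability measure, we define
\[
\kappa(\tau,A)=-\frac{\sqrt3\,\tau^4}{16\pi^3}\int_0^{2\pi}\!\!\int_{K_o}
\cos(3\omega)\tanh(\pi\tau\cos\omega)\,
e_{\sqrt3\tau\sin\omega,\,\tau\cos\omega}(k\cdot A)\,dk\,d\omega.
\]
The number $\tau\cos\omega$ never lies in $i(\mathbb Z+\frac12)$ when $\tau$
belongs to
\[
\Omega=\CC\setminus\{iy:\ y\in\RR,\ |y|\ge\tfrac12\}.
\]
So $\kappa$ is smooth on $\Omega\times M$ and holomorphic in $\tau$. It is
$K_o$-invariant in $A$, and $L\kappa=\tau^2\kappa$. Therefore
\[
(E(\tau)f)(\gamma\cdot o)=\int_M\kappa(\tau,A)\,f(\gamma\cdot A)\,dV(A),
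\qquad\gamma\in\SL(3,\RR),
\]
defines an invariant operator on $\Cc(M)$, with $E(\tau)L=\tau^2E(\tau)$. Its
kernel $E(\tau;A',A)=\kappa(\tau,(A')^{-1/2}\cdot A)$ is smooth, and holomorphic
in $\tau\in\Omega$. Since $|s|,|r|\le d(o,\cdot)$ by \eqref{eq:metric},
\begin{equation}\label{eq:bound}
|E(\tau;A',A)|\le C|\tau|^4e^{Cd(A',A)},
\end{equation}
with $C$ uniform for real $\tau$, and for $\tau$ in any compact subset of
$\Omega$.

To identify $E(\tau)$ as the spectral density of $\sqrt L$, we use finite
propagation speed in the following standard form.

\begin{thm*}[\cite{Ch}, \cite{CGT}]
Let $L\geq0$ be the sum of a constant and the Laplacian of a complete
Riemannian manifold $X$. For $f\in\Cc(X)$, the function $\cos(t\sqrt L)f$ is
smooth on $\RR\times X$, and at time $t$ it is supported within distance $|t|$
of $\supp f$.
\end{thm*}

\begin{lemma}\label{lem:spectral}
If $\psi$ is a bounded Borel function on $[0,\infty)$ and $f\in\Cc(M)$, then
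\begin{equation}\label{eq:spectral}
\psi(\sqrt L)f=\int_0^\infty\psi(\tau)\,E(\tau)f\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bound}, $E(\tau)f=\tau^{-2j}E(\tau)L^jf$ decreases rapidly as
$\tau\to+\infty$, locally uniformly on $M$. For $\psi=1$, the identity
\eqref{eq:spectral} at the point $\gamma\cdot o$ is exactly
\eqref{eq:inversion} for the $K_o$-invariant function
$A\mapsto\int_{K_o}f(\gamma k\cdot A)\,dk$.

Apply this case to $u_t=\cos(t\sqrt L)f\in\Cc(M)$. We have
\[
\partial_t^2E(\tau)u_t=-E(\tau)Lu_t=-\tau^2E(\tau)u_t,
\]
and $u_t$ is even in $t$, so $E(\tau)u_t=\cos(t\tau)E(\tau)f$. This proves
\eqref{eq:spectral} for $\psi(\tau)=\cos(t\tau)$, $t\in\RR$. A finite complex
measure on $[0,\infty)$ is determined by its cosine transform. Hence, for
$f'\in\Cc(M)$, the spectral measure of $\sqrt L$ associated to the pair $f,f'$
is $\langle E(\tau)f,f'\rangle\,d\tau$, which is the assertion.
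\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N>0$ and $|\beta|<\pi/2$. Let $\Gamma\subset\Omega$ be the path which runs
straight from $0$ to $Ne^{i\beta}$, and then along the shorter arc of
$|\tau|=N$ to $N$. Consider
\begin{equation}\label{eq:cont}
R_{N,\beta}(z)=3(L-z^2)^{-1}\mathbf 1_{[N,\infty)}(\sqrt L)
+3\int_\Gamma\frac{E(\tau)}{\tau^2-z^2}\,d\tau
\end{equation}
on the half-disc
$D_{N,\beta}=\{0<|z|<N,\ \beta-\pi<\arg z<\beta\}$. We check that both terms are
holomorphic there in each of the senses (i)--(iii).

By the spectral theorem, the first term is holomorphic in $|z|<N$ as a bounded
operator $\Dom L^j\to\Dom L^{j+1}$, for each $j\ge0$. By elliptic regularity
$\Dom L^j\subset H^{2j}_\loc(M)$ continuously. The case $j=0$ gives (ii) and
(iii). The case $j=1$ gives (i), since evaluation at $o$ is continuous on
$H^4_\loc(M)$ in dimension five.

For $z\in D_{N,\beta}$ neither $z$ nor $-z$ lies on $\Gamma$. The second term
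therefore has a smooth kernel depending holomorphically on $z$, which gives (i)
and (ii). Balls in the homogeneous space $M$ have at most exponential volume
growth. So by \eqref{eq:bound} this kernel, multiplied by $w(A')w(A)$, is
dominated locally uniformly in $z$ by a fixed function in $L^2(M\times M)$. The
product is thus a holomorphic family of Hilbert--Schmidt kernels, which gives
(iii).

If $z\in-i(0,N)$, the poles $\pm z$ lie outside the closed sector between
$\Gamma$ and $[0,N]$. By Cauchy's theorem we may then replace $\Gamma$ by
$[0,N]$, and Lemma~\ref{lem:spectral} shows that $R_{N,\beta}(z)=R(\lambda)$,
first on $\Cc(M)$ and then by density. The half-discs $D_{N,\beta}$ cover $S$.
The intersection of any two of them, or of one of them with $\{\im z<0\}$, is
convex and contains a segment $-i(0,\epsilon)$. By the identity theorem the
$R_{N,\beta}$ fit together to a holomorphic extension of $R(\lambda)$ to $S$.
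Finally, both terms of \eqref{eq:cont} commute with $K_o$.
\end{proof}

\section{Analysis of the horospherical transform}
It remains to prove the inversion formula.

\begin{prop}\label{prop:inversion}
The identity \eqref{eq:inversion} holds for all $K_o$-invariant $f\in\Cc(M)$.
\end{prop}

For $k\in\SO(2)$, the element $\diag(k,1)\in K_o$ acts by
$(s,B,v)\mapsto(s,kBk^t,kv)$. Hence $Pf(s,\cdot)$ is $\SO(2)$-invariant when $f$
is $K_o$-invariant. The proposition will follow from \eqref{eq:H2} and the next
lemma, which recovers $f(o)$ from $Pf$ by a wave operator.

\begin{lemma}\label{lem:key}
If $f\in\Cc(M)$ is $K_o$-invariant, then
\begin{equation}\label{eq:key}
\bigl(\partial_s^2+\Delta_{\HH^2}-\tfrac14\bigr)Pf\,(0,o')=-2\pi f(o).
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\tr A$ and $q=\tr A^{-1}$. We may assume that $f=\phi(p,q)$ with
$\phi\in\Cc(\RR^2)$. Indeed, by Weierstrass' theorem $f$ is a limit in
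${\mathcal C}^2_\loc(M)$ of polynomials in the entries of $A$. After averaging
over $K_o$ these are symmetric polynomials in the eigenvalues, hence polynomials
in $p$ and $q$, because $\det A=1$. Multiply them by $\chi(p,q)$, where
$\chi\in\Cc(\RR^2)$ and $\chi(p,q)=1$ on $\supp f$. As $p$ is proper on $M$, the
products converge to $f$ in ${\mathcal C}^2$ with supports in a fixed compact
set, and both sides of \eqref{eq:key} pass to the limit.

The curve $B=\diag(e^r,e^{-r})$ is a unit speed geodesic through $o'$. So on
$\SO(2)$-invariant functions, $\Delta_{\HH^2}$ at $o'$ equals $-2\partial_r^2$
along this curve. For such $B$, \eqref{eq:coords} gives
\begin{align*}
p&=2e^s\cosh r+e^{-2s}+e^{-2s}(v_1^2+v_2^2),\\
q&=2e^{-s}\cosh r+e^{2s}+e^{-s-r}v_1^2+e^{-s+r}v_2^2.
\end{align*}
Substitute $v_1=e^{(3s+r)/4}y_1$ and $v_2=e^{(3s-r)/4}y_2$. The Jacobian cancels
the factor $e^{-3s/2}$ in $P$, so that $Pf=\int_{\RR^2}\phi(p,q)\,dy$, where now
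\begin{gather*}
p(s,r,y)=2e^s\cosh r+e^{-2s}+e^{(r-s)/2}y_1^2+e^{-(r+s)/2}y_2^2,\\
q(s,r,y)=p(-s,-r,y).
\end{gather*}
Write $y=\sqrt\sigma\,(\cos\theta,\sin\theta)$, so that
$dy=\frac12\,d\sigma\,d\theta$. At $s=r=0$,
\[
p=3+\sigma,\quad p_s=-\frac\sigma2,\quad p_r=\frac\sigma2\cos2\theta,\quad
p_{ss}=6+\frac\sigma4,\quad p_{rr}=2+\frac\sigma4.
\]
The values for $q$ are the same, except that the first derivatives change sign.
By the chain rule, at $s=r=0$,
\[
\Bigl(\partial_s^2-2\partial_r^2-\frac14\Bigr)\phi(p,q)
=-\frac{\sigma^2}4\cos4\theta\;(\partial_p-\partial_q)^2\phi
+\Bigl(2-\frac\sigma4\Bigr)(\partial_p+\partial_q)\phi-\frac14\phi,
\]
with $\phi$ and its derivatives evaluated at $(3+\sigma,3+\sigma)$. The first
term on the right integrates to zero in $\theta$, and the other two form a
derivative in $\sigma$. The left side of \eqref{eq:key} is therefore
\[
\pi\int_0^\infty\frac{d}{d\sigma}
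\Bigl[\Bigl(2-\frac\sigma4\Bigr)\phi(3+\sigma,3+\sigma)\Bigr]\,d\sigma
=-2\pi\phi(3,3)=-2\pi f(o).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inversion}]
Let $u=-(\partial_s^2+\Delta_{\HH^2}-\frac14)Pf\,(0,\cdot)$. This is an
$\SO(2)$-invariant function in $\Cc(\HH^2)$, and $u(o')=2\pi f(o)$ by the lemma.
Since $(\Delta_{\HH^2}-\frac14)e^{(1/2-i\xi)r}=\xi^2e^{(1/2-i\xi)r}$, integration
by parts on $\HH^2$ and Fourier inversion in $s$ in \eqref{eq:hat} give
\[
\hat u(\xi)=\frac1{2\pi}\int_\RR(\eta^2-\xi^2)\,\hat f(\eta,\xi)\,d\eta.
\]
Substituting this into \eqref{eq:H2} yields \eqref{eq:inversion}.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Further directions}
The density in \eqref{eq:inversion} is neither positive nor Weyl invariant, and
the proof needs neither property. To compare it with the usual one, put
$\xi_1=\xi$, $\xi_2=\frac12(\eta-\xi)$ and $\xi_3=-\frac12(\eta+\xi)$. These sum
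to zero, so $\sum_j\tanh(\pi\xi_j)=-\prod_j\tanh(\pi\xi_j)$. The average of our
density over the Weyl group is consequently
\[
\frac1{12\pi^3}\prod_{j=1}^3\xi_j\tanh(\pi\xi_j).
\]
Up to normalization this is Harish-Chandra's density $|c|^{-2}$, which is the
starting point of \cite{St} and \cite{HPP}.

The argument given here is specific to $\SL(3)$, whereas \cite{MV2} and
\cite{St} treat all symmetric spaces of noncompact type. For $\SL(n)/\SO(n)$,
Harish-Chandra's formula \cite{HC} suggests an analogue of
Lemma~\ref{lem:key} in which $\RR\times\HH^2$ is replaced by the product of a
Euclidean space and $\lfloor n/2\rfloor$ hyperbolic planes. The differential
operator would have higher order, and we do not know whether such an identity
has an equally short proof.

\end{document}
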